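\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{construction}{Construction}
\newcommand\Zz{\mathbb Z}
\newcommand\Qq{\mathbb Q}
\newcommand\Rr{\mathbb R}
\newcommand\cont{2^{\aleph_0}}
\newcommand\case[2]{\begin{quote}{\bf Case #1.}\quad #2\end{quote}}

\begin{document}
\title{Universal permutations with a forbidden pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The model theory of permutations began with Cameron \cite{cam}, who treated a permutation as a set with two linear orders. We call these orders {\it left of} and {\it below}, and draw a countable permutation as a set of points in the plane, no two with a common coordinate. A {\it pattern} is a nonempty finite permutation, written as the list of its heights from left to right. A permutation {\it avoids} the pattern $\pi$ if $\pi$ does not embed in it. A countable $\pi$-avoiding permutation is {\it universal} if every countable $\pi$-avoiding permutation embeds in it. Two patterns are {\it symmetric} if a symmetry of the square carries one to the other.

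Our question is which patterns allow a universal permutation. For graphs with forbidden subgraphs the corresponding question has a long history, surveyed by Cherlin \cite{che}, who poses it for finitely constrained classes in general. Braunfeld \cite{bra} asks whether it can be decided algorithmically for a finite set of forbidden patterns. We answer it completely for one forbidden pattern.

\begin{theorem}\label{main}
For a pattern $\pi$ the following are equivalent.
\begin{enumerate}
\item There is a universal $\pi$-avoiding permutation.
\item There is a family of fewer than $\cont$ countable $\pi$-avoiding permutations such that every countable $\pi$-avoiding permutation embeds in one of them.
\item $\pi$ has length at most $3$, or is symmetric to $2413$ or $4213$.
\end{enumerate}
\end{theorem}

We call the patterns in (3) {\it exceptional}. Ten of them have length $4$:
$$2413,\ 3142;\qquad 1342,\ 1423,\ 2314,\ 2431,\ 3124,\ 3241,\ 4132,\ 4213.$$
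These ten form a single Wilf class \cite{sta}, enumerated by B\'ona \cite{bon}. Our proof makes no use of this. For a pattern which is not exceptional, the theorem also rules out an $\aleph_0$-categorical model companion, whose countable model would be universal.

Three lines of earlier work are close to ours. (1) Asking only that all {\it finite} members of a class embed in one permutation leads to the notion of atomicity \cite{amr}. For one forbidden pattern this always holds. (2) Cameron's classification of homogeneous permutations covers the patterns of length $2$, and model companions of avoidance classes are studied in \cite{hut} and \cite{bra}. We claim no novelty for patterns of length at most $3$, and include them because the proofs are short. We know of no earlier answer for any longer pattern. (3) Jel\'\i nek, Opler, and Pek\'arek \cite{jop1,jop2} study the complexity of pattern matching by finding paths and cycles of monotone cells in avoidance classes. Several of our small cases appear there too, and the constructions of \S\ref{codes} have the same flavor.

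The method for the negative cases is that of Cherlin and Shelah \cite{cs}, who showed that the only trees allowing a universal graph are paths and near-paths. They prune the leaves of the constraint, and compensate by attaching infinitely many leaves to each vertex of a graph. This reduces the problem to critical constraints, for which they build continuum many graphs, each of which can be decoded from finitely many points in any admissible extension. We prune one extreme point of a pattern, and compensate by attaching a dense monotone column. Their inverse operation, passage to the vertices of infinite degree, has no evident analog here. So our induction carries along the family that witnesses nonexistence. Eight critical patterns remain.

The positive cases need a different idea. We represent the finite permutations avoiding $2413$ or $4213$ by labelled trees, in which two leaves are compared by the least labels on the paths from their branch point. These trees amalgamate, although the permutations do not. They are not the trees of \cite{bon}, and the representation is not unique.

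\begin{center}$*\quad*\quad*$\end{center}

Pruning is the subject of \S\ref{pruning}, where we also list the critical patterns. In \S\ref{figures} we set up a common framework for these, and in \S\S\ref{codes}--\ref{rotations} we treat them. The trees are introduced in \S\ref{trees} and applied in \S\ref{exceptional}. The proof is assembled in \S\ref{stock}.

We write $p\nearrow q$ if $q$ is to the right of and above $p$, and $p\searrow q$ if $q$ is to the right of and below $p$. The coordinates of $p$ are $x(p)$ and $y(p)$.

\section{Pruning patterns}\label{pruning}

We first isolate a form of nonexistence which is strong enough for induction.

\begin{definition}
Let $\sigma$ be a pattern of length $m$.
\begin{enumerate}
\item For subsets $A,A'$ of a permutation, $\sigma$ occurs {\em thickly} in $(A,A')$ if for every $N$ there are $N$-element sets $B_1,\dots,B_m$, each contained in $A$ or in $A'$, such that any points $b_i\in B_i$ lie in this order from left to right and form $\sigma$.
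\item $\sigma$ is {\em wild} if for some $r$ there is a family of $\cont$ countable $\sigma$-avoiding permutations, each with a sequence of $r$ marked points, having the following property. Whenever two different members are embedded in a permutation so that corresponding marks have the same image, $\sigma$ occurs thickly in the pair of images.
\end{enumerate}
\end{definition}

Wildness is preserved by the symmetries.

\begin{lemma}\label{pigeon}
A wild pattern fails condition (2) of Theorem \ref{main}.
\end{lemma}
\begin{proof}
Otherwise embed each member of the witnessing family in one of the given permutations. There are fewer than $\cont$ choices for the target together with the images of the marks. So two members make the same choice, and the target contains the pattern.
\end{proof}

To {\it prune} a pattern is to delete its leftmost, rightmost, highest, or lowest point.

\begin{proposition}\label{prune}
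If $\sigma$ is obtained by pruning $\pi$, and $\sigma$ is wild, then $\pi$ is wild.
\end{proposition}
\begin{proof}
By symmetry we may assume that the leftmost point is deleted and that $\pi_1<\pi_2$. Let $\Gamma$ belong to the family for $\sigma$. Form $\Gamma^+$ by adding a countable decreasing set $C$ to the left of $\Gamma$. We require that $C$ have infinitely many points between the heights of any two points of $\Gamma$, and also a last point $c$, below everything else. We make $c$ an additional mark.

An occurrence of $\pi$ in $\Gamma^+$ has at most one point in $C$, since $\pi_1<\pi_2$. It would therefore give an occurrence of $\sigma$ in $\Gamma$. So $\Gamma^+$ avoids $\pi$.

Embed two of the extended permutations so that the marks agree. Because of the mark $c$, both copies of $C$ lie to the left of both original permutations. Take a thick occurrence of $\sigma$ in the original permutations, with sets of size $N+1$. Let $B$ be the set corresponding to the entry $\pi_1+1$ of $\pi$. The copy of $C$ on the same side as $B$ has $N$ points whose heights lie between those of the two lowest points of $B$. Take these for the entry $\pi_1$, discard the lowest point of $B$, and discard one point from each other set. This gives a thick occurrence of $\pi$.
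\end{proof}

\begin{definition}
A pattern is {\em critical} if it is not exceptional, but all its prunings are exceptional.
\end{definition}

\begin{lemma}\label{list}
Every critical pattern is symmetric to one of
$$4321,\quad 4231,\quad 4312,\quad 3412,\quad 4123,\quad 53241,\quad 42513,\quad 25314.$$
\end{lemma}
\begin{proof}
A critical pattern has length $4$ or $5$. The first five patterns listed represent the nonexceptional symmetry classes of length $4$.

Let $\pi$ be critical of length $5$, with $\pi_1<\pi_2$. Its first four entries and its last four entries both form exceptional patterns. Comparing these on their three common entries leaves the following possibilities.
$$\begin{array}{c|l}
\text{first four entries}&\pi\\ \hline
2413&24135,\ 25143,\ 35142\\
1342&13425,\ 13524\\
1423&14235,\ 15243\\
2314&24153,\ 34152,\ 34251\\
2431&25314
\end{array}$$
Deleting the highest point of $25143$, $13524$, $15243$, $34152$, or $34251$, or the lowest point of $24135$, gives a nonexceptional pattern. Of the rest, $13425$ and $14235$ are symmetric to $53241$, while $24153$ and $35142$ are symmetric to $42513$.
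\end{proof}

\section{Toward the critical cases}\label{figures}

All our families will be drawn on line segments. A {\it segment} is an open interval, possibly unbounded, of a line parallel to neither axis. It is {\it rising} or {\it falling}.

\begin{definition}
\begin{enumerate}
\item A {\em figure} is a union of countably many segments and a finite sequence of {\em marks}, no two marks having a common coordinate.
\item An {\em overlay} of figures $F,F'$ is a pair of maps $\Phi:F\to\Rr^2$ and $\Phi':F'\to\Rr^2$ which agree on corresponding marks. Here $\Phi(x,y)=(\varphi(x),\psi(y))$, where $\varphi,\psi:\Rr\to\Rr$ are nondecreasing, and are strictly increasing on the respective projections of $F$. The same is required of $\Phi'$.
\item A point $(x,y)$ on a segment of $F$ is {\em regular} if $\varphi$ is continuous at $x$ and $\psi$ is continuous at $y$; likewise for $F'$.
\item The overlay is {\em $\sigma$-free} if no regular points have images forming $\sigma$.
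\end{enumerate}
\end{definition}

\begin{lemma}\label{overlay}
Suppose that there are $\cont$ figures avoiding $\sigma$, all with the same number of marks, no two of which have a $\sigma$-free overlay. Then $\sigma$ is wild.
\end{lemma}
\begin{proof}
In each figure $F$ choose a countable set $\Gamma$ which contains the marks, is dense in every segment, and has no two points with a common coordinate. Let $f,f'$ embed two of these sets in a permutation, agreeing on the marks. Draw the union of the images in the unit square. Put
$$\varphi(s)=\sup\{x(f(p)):p\in\Gamma,\ x(p)\le s\},$$
with $\sup\emptyset=0$, and define $\psi$ similarly. Then $\Phi=(\varphi,\psi)$ extends $f$. If two points of $F$ have different abscissae and are not both marks, there are two points of $\Gamma$ with abscissae strictly between theirs. So $\varphi$ is strictly increasing on the projection of $F$, and similarly for $\psi$. Doing the same for $f'$ gives an overlay.

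By hypothesis some regular points have images forming $\sigma$. By continuity each of these images is a limit of images of points of $\Gamma$, or of $\Gamma'$. Hence $\sigma$ occurs thickly.
\end{proof}

Once an overlay is fixed, we compare points through their images. For two points of the same figure this changes nothing. All but countably many points of a segment are regular, and {\it the points we choose on segments will always be regular}. By continuity, a strict comparison involving a regular point $p$ survives if $p$ is replaced by a point of the same figure whose relevant coordinate is close enough to that of $p$. This is how words like ``just above'' are meant. If $p$ is on a rising segment, $\tilde p$ denotes a point just above $p$ on that segment.

\begin{definition}
Fix an overlay of $F$ and $F'$.
\begin{enumerate}
\item Reals $s,s'$ are {\em $x$-matched} if for all $p\in F$, $q\in F'$, the point $p$ is left of $q$ whenever $x(p)<s$ and $x(q)>s'$, and right of $q$ whenever $x(p)>s$ and $x(q)<s'$. We define {\em $y$-matched} likewise.
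\item Rising segments $S\subseteq F$, $S'\subseteq F'$ are {\em aligned} if there are no regular points $p\searrow q$ with one on each. Falling segments are aligned if there are no such points $p\nearrow q$.
\end{enumerate}
\end{definition}

Corresponding marks $m,m'$ have matched coordinates, as they have the same image. For the same reason, if $s,s'$ are $x$-matched then $s-x(m)$ and $s'-x(m')$ cannot have strictly opposite signs, and likewise for $y$. Matching propagates along aligned segments.

\begin{lemma}\label{transfer}
Let $S,S'$ be aligned, with $(s,t)\in S$ and $(s',t')\in S'$. Then $s,s'$ are $x$-matched if and only if $t,t'$ are $y$-matched.
\end{lemma}
\begin{proof}
Suppose that $s,s'$ are $x$-matched and $t,t'$ are not $y$-matched. Up to exchanging the figures, there are $p_0\in F$ and $q_0\in F'$ with $y(p_0)<t$, $y(q_0)>t'$, and $q_0$ not above $p_0$. Take $p\in S$ with $y(p_0)<y(p)<t$, and $q\in S'$ with $t'<y(q)<y(q_0)$. Then $q$ is below $p$. If the segments rise, then $x(p)<s$ and $x(q)>s'$, so $p\searrow q$. If they fall, we get $q\nearrow p$ in the same way. Both contradict alignment. The converse follows on exchanging the axes.
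\end{proof}

In each case below we give a construction, check that it avoids $\sigma$, and show that certain segments are aligned in any $\sigma$-free overlay. Lemma \ref{transfer} then lets us read off the parameter of the construction.

\section{Case I: a ruler and a code}\label{codes}

Here part of the figure is fixed and produces infinitely many matched coordinates. The rest records a sequence of bits.

\subsection{Two parallel lines}

\case{IA}{$\sigma=4321$ or $53241$.}
\case{IB}{$\sigma=4231$.}
\case{IC}{$\sigma=4312$.}

\begin{construction}
Let $L_c$ be the line $y=x+c$. For $\epsilon\in2^{\Zz}$ let $F_\epsilon=L_0\cup L_{20}\cup M$, with marks $(j,j)$ for $0\le j<20$, where $M$ is as follows.
\begin{enumerate}
\item[IA.] $M$ is the graph of $x+g(x)$ without its corners. Here $g=8+4\epsilon_k$ on $[100k-10,100k+10]$, and $g$ is continuous and linear on the intervening intervals.
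\item[IB.] $M$ consists of falling segments of length $1$, centered at the points $(100k+2\epsilon_k,\,100k+2\epsilon_k+10)$.
\item[IC.] $M$ consists of falling segments of length $1$, centered at the points $(100k+2\epsilon_k+10,\,100k+2\epsilon_k)$.
\end{enumerate}
\end{construction}

\begin{lemma}
$F_\epsilon$ avoids $\sigma$.
\end{lemma}
\begin{proof}
In Case IA the figure is a union of three increasing sets, and both patterns contain $4321$.

Note that $y-x$ decreases from $p$ to $q$ when $p\searrow q$. So in Case IB the entries $2,3$ of an occurrence lie strictly between the lines, and hence on different segments of $M$. A point to the left of and above both has $y-x>20$, and there is none.

In Case IC the entry $3$ is not on $L_{20}$, so it has $y-x\le0$. Then the entries $1,2$ lie on different segments of $M$. A point to the left of and above both has $y-x>0$, a contradiction.
\end{proof}

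\begin{lemma}
In a $\sigma$-free overlay of $F_\epsilon$ and $F_{\epsilon'}$, the copies of $L_{20}$ are aligned, and so are the copies of $L_0$.
\end{lemma}
\begin{proof}
Suppose $p\searrow q$, with the points on different copies of $L_{20}$. We choose further points in the figure of $q$. In Case IA take $m\in M$ horizontally between $q$ and $\tilde q$, and $w\in L_0$ just to the right of $\tilde q$. Then $p,q,m,\tilde q,w$ form $53241$, which contains $4321$. In Case IB the points $p,q,\tilde q,w$ form $4231$. In Case IC take $p$, $q$, and two points of $L_0$ to the right of and below $q$.

Suppose $p\searrow q$, with the points on different copies of $L_0$. In the figure of $p$ take $w\in L_{20}$ just above $\tilde p$. In Case IA also take $m\in M$ at a height between those of $p$ and $\tilde p$. The occurrences in the three cases are $(w,m,p,\tilde p,q)$, $(w,p,\tilde p,q)$, and $(w,p,q,\tilde q)$.
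\end{proof}

\begin{proposition}\label{wild1}
The patterns $4321$, $53241$, $4231$, and $4312$ are wild.
\end{proposition}
\begin{proof}
Take a $\sigma$-free overlay of $F_\epsilon$ and $F_{\epsilon'}$. Starting from the marks and applying Lemma \ref{transfer} to the two lines, we find that every integer is matched with itself in both coordinates. So points whose coordinates are separated by an integer compare as they do in the original plane.

Suppose $\epsilon_k\ne\epsilon'_k$. After translation by $(100k,100k)$, the following points lie on segments of the two figures.
$$\begin{array}{ll}
\text{IA:}&(-4,16),\ (0,12),\ (2,10),\ (6,14),\ (8,8)\\
\text{IB:}&(-4,16),\ (0,10),\ (2,12),\ (6,6)\\
\text{IC:}&(0,20),\ (6,6),\ (10,0),\ (12,2)
\end{array}$$
They form $53241$, $4231$, and $4312$ respectively, and all coordinates are even. Regular points near them form the same pattern in the overlay, a contradiction. Now apply Lemma \ref{overlay}.
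\end{proof}

\subsection{A spiral}

\case{ID}{$\sigma=42513$.}

\begin{construction}
Take the four rays
\begin{align*}
X_{nw}&=\{(-t,t):t>0\},& X_{ne}&=\{(1+t,t):t>0\},\\
X_{sw}&=\{(-t,-t):t>0\},& X_{se}&=\{(1+2t,-t):t>0\},
\end{align*}
and the marks $(0,0)$ and $(-1,-1)$. For $k\ge1$ and $1\le j\le5$ let $J_{k,j}=(-2^{5k-j+1},-2^{5k-j})$. Given bits $\epsilon_k$, place a group of falling segments in the strip $\frac1{k+1}<x<\frac1k$, with disjoint horizontal projections. From left to right their vertical projections are $J_{k,2},J_{k,5},J_{k,3}$ if $\epsilon_k=0$, and $J_{k,4},J_{k,1}$ if $\epsilon_k=1$. Let $M$ be the union of these groups, and let $F_\epsilon$ be the whole figure.
\end{construction}

\begin{lemma}
$F_\epsilon$ avoids $42513$.
\end{lemma}
\begin{proof}
Each group avoids $231$, and lies to the left of and below the preceding group. So $M$ avoids $231$.

Let $a,b,c,d,e$ form $42513$. In the half-plane $x\le0$, each point of the figure is above all points to its right or below all of them. As $a,b,c$ form $213$, the point $c$ is not in this half-plane. If $c$ is on $X_{ne}$ or $X_{se}$, then $d$ and $e$, being to its right and lower, are on $X_{se}$. This contradicts $d\nearrow e$.

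So $c\in M$, and all five points are below the horizontal axis. Then $a\searrow b$ shows that $b\notin X_{sw}$, and $d\nearrow e$ shows that $d\notin X_{se}$. Thus $b,c,d$ form $231$ in $M$, a contradiction.
\end{proof}

\begin{lemma}
In a $42513$-free overlay of $F_\epsilon$ and $F_{\epsilon'}$, corresponding rays are aligned.
\end{lemma}
\begin{proof}
The mark $(0,0)$ ensures that points on opposite sides of an axis compare as drawn. Let $p,q$ witness a failure of alignment. We exhibit $42513$ in each case.

On $X_{ne}$ we have $p\searrow q$. In the figure of $p$ take $a\in X_{nw}$ just below $p$, $d\in X_{se}$ just to the right of $p$, and $b\in X_{sw}$ close to the origin. Use $a,b,p,d,q$.

On $X_{nw}$ we have $p\nearrow q$. In the figure of $p$ take $b\in X_{sw}$ just to the right of $p$, $d\in M$ below $b$, and $e\in X_{se}$ above $b$. Use $p,b,q,d,e$.

On $X_{sw}$ we have $p\searrow q$. In the figure of $q$ take $c\in X_{nw}$ to the right of $q$, $d\in M$ below $q$, and $e\in X_{se}$ just above $q$. Use $p,q,c,d,e$.

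On $X_{se}$ we have $p\nearrow q$, say with $p=(1+2t,-t)$. In the figure of $p$ take $b\in X_{sw}$ just above $p$, $a\in X_{nw}$ just to the left of $b$, and $c\in X_{ne}$ at height close to $3t/2$. Use $a,b,c,p,q$.
\end{proof}

\begin{proposition}\label{wild2}
The pattern $42513$ is wild.
\end{proposition}
\begin{proof}
Take a $42513$-free overlay of $F_\epsilon$ and $F_{\epsilon'}$. Suppose the height $-t$ is matched with itself. Going around the four rays with Lemma \ref{transfer}, the same holds for the abscissa $1+2t$, the height $2t$, the abscissa $-2t$, and the height $-2t$. Starting from the mark $(-1,-1)$, we see that the abscissa $3$ and all heights $-2^j$ with $j\ge0$ are matched with themselves.

Suppose $\epsilon_k=0$ and $\epsilon'_k=1$. Choose a point $u_j$ on the segment with projection $J_{k,j}$, in whichever figure has it, so that $u_1$ and $u_5$ are not on a common vertical in the overlay. The heights of the $u_j$ increase with $j$. If $u_5$ is left of $u_1$, then $u_2,u_5,u_1$ form $231$. Otherwise $u_4,u_5,u_3$ do.

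In $F_\epsilon$ take $a\in X_{sw}$ just below $u_5$, and $e\in X_{se}$ just below $a$. Then $a$ is left of all the $u_j$, and since $x(e)>3$, the point $e$ is right of them all. With the three points already found they form $42513$, a contradiction. Lemma \ref{overlay} applies.
\end{proof}

\section{Case II: rotations}\label{rotations}

Now the figure has finitely many segments, and its parameter is the angle of an irrational rotation. We write $\{t\}$ for the fractional part of $t$. An irrational $\alpha\in(0,1)$ is determined by the set of $n\ge1$ with $\{n\alpha\}<\frac12$, since the powers of $2$ give its binary digits.

\subsection{Reflections of a line}

\case{IIA}{$\sigma=4123$.}
\case{IIB}{$\sigma=3412$.}

\begin{construction}
Let $L$ be the line $y=x$. For $a<b$ let
$$R(a,b)=\{(x,y):x+y=a+b,\ a<y<x<b\},$$
and let $R^*(a,b)$ be its mirror image in $L$. Their {\em center} is $(a+b)/2$. For irrational $\alpha\in(0,\frac12)$ let $F_\alpha$ consist of $L$, $R(0,\alpha)$, and $R(\alpha,1)$, together with $R(0,1)$ in Case IIA and $R^*(0,1)$ in Case IIB. Mark the points of $L$ with coordinates $0$, $\frac\alpha2$, $\alpha$, $\frac12$, $\frac{1+\alpha}2$, $1$.
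\end{construction}

\begin{lemma}
$F_\alpha$ avoids $\sigma$.
\end{lemma}
\begin{proof}
A point of the plane which is left of a point of $R(0,\alpha)$, and above a point of $R(\alpha,1)$, lies strictly above $L$.

In Case IIA no point of the figure is above $L$. So the entries $1,2,3$ of an occurrence are strictly below $L$, one on each falling segment. The entry $4$ then contradicts the preceding remark.

In Case IIB choose a point $m$ of the plane to the right of and below the entries $3,4$, and to the left of and above the entries $1,2$. If $m$ is above $L$, then $3,4$ both lie on $R^*(0,1)$, which falls. Otherwise $1,2$ lie on the two segments below $L$, and $m$ contradicts the remark.
\end{proof}

\begin{lemma}
In a $\sigma$-free overlay of $F_\alpha$ and $F_{\alpha'}$, corresponding segments are aligned.
\end{lemma}
\begin{proof}
If $p\searrow q$ on different copies of $L$, then $p,\tilde p,q,\tilde q$ form $3412$, while $p$, $q$, and two points of $L$ just above $q$ form $4123$.

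Suppose $p\nearrow q$ on corresponding segments below $L$. We may assume $p\in F_\alpha$ and $q\in F_{\alpha'}$. Let $c,c'$ be the two centers; the marks there have the same image. A point $(t,t)\in F_\alpha$ with $c<t<x(p)$ is left of $p$, and is above that mark and hence above $q$. Likewise a point $(t,t)\in F_{\alpha'}$ with $y(q)<t<c'$ is left of $p$ and above $q$.

In Case IIB two such points, followed by $p,q$, form $3412$. The segment $R^*(0,1)$ is handled by reflecting this argument in $L$.

In Case IIA it suffices to find either $r\in F_\alpha$ with $r\nearrow p$ and $x(r)>c$, or $r\in F_{\alpha'}$ with $q\nearrow r$ and $y(r)<c'$. For then a point $(t,t)$ of the same figure as $r$, with $c<t<x(r)$ or $y(r)<t<c'$ respectively, completes an occurrence of $4123$.

If $p\in R(\alpha,1)$, take $r\in R(0,1)$ in $F_\alpha$ just to the left of $p$. If $q\in R(0,\alpha')$, take $r\in R(0,1)$ in $F_{\alpha'}$ just above $q$. If $q\in R(0,1)$, take $r\in R(\alpha',1)$ with $y(r)$ slightly greater than $\max(y(q),\alpha')$. In this last case $y(r)<\frac12$ and $y(r)<y(q)+\alpha'$, so $x(r)>x(q)$ as required.
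\end{proof}

\begin{proposition}\label{wild3}
The patterns $4123$ and $3412$ are wild.
\end{proposition}
\begin{proof}
Take a $\sigma$-free overlay of $F_\alpha$ and $F_{\alpha'}$. By Lemma \ref{transfer} for $L$, being $x$-matched and being $y$-matched are the same relation, which we denote by $\sim$. If $s\sim s'$, with both in $(0,1)$ and neither the coordinate of a mark, then they lie in corresponding intervals between marks. Lemma \ref{transfer} for the falling segments gives
$$1-s\sim1-s',\qquad \{\alpha-s\}\sim\{\alpha'-s'\}.$$
The second conclusion also holds for $s=s'=\frac12$, which lies strictly between $\alpha$ and $\frac{1+\alpha}2$, and similarly for $\alpha'$.

Start with $\frac12\sim\frac12$ and apply the two reflections alternately, beginning with the second. By irrationality no number $\{\frac12\pm n\alpha\}$ with $n\ge1$ is the coordinate of a mark, and the same holds for $\alpha'$. So $\{\frac12+n\alpha\}\sim\{\frac12+n\alpha'\}$ for all $n\ge1$. These two numbers therefore lie on the same side of $\frac12$, and $\alpha=\alpha'$. Lemma \ref{overlay} applies.
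\end{proof}

\subsection{A tilted rectangle}

\case{IIC}{$\sigma=25314$.}

Following horizontal and vertical chords of a convex curve gives a map of the circle, an observation which goes back to John \cite{joh}. We use it for a rectangle.

\begin{construction}
For irrational $\alpha\in(\frac13,\frac12)$ let $F_\alpha$ be the boundary of the rectangle with corners $(0,\alpha)$, $(\alpha,0)$, $(1,1-\alpha)$, $(1-\alpha,1)$. The corners are the marks.
\end{construction}

\begin{lemma}
$F_\alpha$ avoids $25314$.
\end{lemma}
\begin{proof}
The entry $3$ has another entry in each of its four open quadrants, so it is interior to their convex hull.
\end{proof}

\begin{lemma}
In a $25314$-free overlay of $F_\alpha$ and $F_{\alpha'}$, corresponding sides are aligned.
\end{lemma}
\begin{proof}
Otherwise, up to exchanging the figures, we have regular points $p\in F_\alpha$ and $q\in F_{\alpha'}$ on corresponding sides $S,S'$, with $q$ in the open quadrant at $p$ that faces the inside of the rectangle.

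There are $s,t$ such that the points of $F_\alpha$ with $x<s$ are left of $q$, those with $x>s$ are right of $q$, those with $y<t$ are below $q$, and those with $y>t$ are above $q$. Because of the marks, $z=(s,t)$ lies in the closed bounding box of $S$. As $p$ is regular, $z$ lies in the inward open quadrant at $p$. So $z$ belongs to the isosceles right triangle erected inward on $S$, but not to its hypotenuse. The side lengths of the rectangle have ratio less than $2$, so $z$ is interior to the rectangle.

Consider the horizontal and vertical chords through $z$. On $F_\alpha$ take $a$ just below the west end, $b$ just left of the north end, $c$ just right of the south end, and $d$ just above the east end. Then $a,b,q,c,d$ form $25314$.
\end{proof}

\begin{proposition}\label{wild4}
The pattern $25314$ is wild.
\end{proposition}
\begin{proof}
Parametrize $F_\alpha$ by $P(\theta)=(\|\theta\|,\|\theta+\alpha\|)$ for $\theta\in\Rr/2\Zz$, where $\|\theta\|$ is the distance from $\theta$ to $2\Zz$. The corners have parameters $0$, $-\alpha$, $1$, $1-\alpha$, and the upper boundary is given by $0<\theta<1$. The points $P(\theta)$ and $P(-\theta)$ have the same abscissa, while $P(\theta)$ and $P(-2\alpha-\theta)$ have the same height.

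In a $25314$-free overlay of $F_\alpha$ and $F_{\alpha'}$, call $\theta,\theta'$ {\it paired} if $P(\theta)$ and $P'(\theta')$ lie on corresponding open sides and have both coordinates matched. From a paired couple, pass to the other ends of the two vertical chords, or of the two horizontal chords. If neither new point is a corner, the marks force them to lie on corresponding sides. By Lemma \ref{transfer} they are paired.

The points $P(-2\alpha)$ and $P'(-2\alpha')$ lie on the lower right sides, at the heights of the marks $P(0)$ and $P'(0)$. So they are paired. Continuing along vertical and horizontal chords alternately, we reach $2\alpha,-4\alpha,4\alpha,\dots$, and by irrationality we never meet a corner. Thus $2n\alpha$ and $2n\alpha'$ are paired for all $n\ge1$. Hence $\{n\alpha\}<\frac12$ if and only if $\{n\alpha'\}<\frac12$, and $\alpha=\alpha'$. Lemma \ref{overlay} applies.
\end{proof}

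\section{Labelled trees}\label{trees}

We turn to existence. A {\it tree} will be a finite rooted plane tree in which the root has one child, all other vertices have two children or none, and all edges and leaves carry integer labels. The root is at the top. For the order of the leaves in the tree we say {\it before} and {\it after}. For distinct leaves $P,Q$, let $\mu(P,Q)$ be the least edge label on the path from their branch point down to $P$.

To {\it restrict} a tree to a nonempty set of leaves, keep the paths from the root to these leaves and suppress the vertices of degree $2$. A merged edge receives the least of the labels merged. This preserves $\mu$. To {\it graft} a tree $T_1$ with label $n$ just before or after a leaf $P$, subdivide the edge at $P$, both halves keeping its label. Then attach the root of $T_1$ to the new vertex on the appropriate side, and give its root edge the label $n$.

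\subsection{An order on the leaves}

\begin{definition}
Let $P$ be before $Q$, and put $a=\mu(P,Q)$, $b=\mu(Q,P)$. The {\em deciding} leaf is $P$ if $a\le b$, and $Q$ otherwise. In the relation $\prec$, the deciding leaf comes first if $\min(a,b)$ is even, and last if it is odd.
\end{definition}

In a tree with at least two leaves, let $n$ be the least label of an edge other than the root edge. The {\it blocks} are the maximal sets among those consisting of all leaves below a nonroot edge labelled $n$. They are disjoint proper subsets of the set of leaves.

\begin{lemma}\label{blocks}
The relation $\prec$ is a linear order, and each block is an interval. If $n$ is even, the blocks come first, in the order of the tree. If $n$ is odd, the blocks come last, in the reverse order.
\end{lemma}
\begin{proof}
If $P$ is in a block and $Q$ is outside it, then $\mu(P,Q)=n$. Moreover $\mu(Q,P)=n$ if $Q$ is in another block, and $\mu(Q,P)>n$ if $Q$ is in none. This gives the stated comparisons. Within a block, and among the leaves in no block, $\prec$ is linear by restriction and induction.
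\end{proof}

\subsection{Amalgamation}

A {\it rule} assigns to each tree a permutation on its set of leaves. It is {\it local} if it commutes with restriction, and depends only on the shape of the tree, the residues of the labels modulo $4$, and the inequalities $\ell\le\ell'+j$ between labels, for $|j|\le3$. All the rules used below are local by inspection.

\begin{proposition}\label{limit}
Suppose that a local rule produces exactly the nonempty finite $\pi$-avoiding permutations, when applied to all trees, or to all trees with labels in a fixed finite set. Then there is a universal $\pi$-avoiding permutation.
\end{proposition}
\begin{proof}
Let $\Lambda=\Qq\times\Zz$, ordered lexicographically, with addition of integers and residues taken in the second coordinate. In the case of a finite label set, use that set for $\Lambda$ instead. The labels of a finite $\Lambda$-labelled tree can be replaced by integers with the same residues and inequalities, by moving the copies of $\Zz$ far apart by multiples of $4$. So the rule extends to $\Lambda$-labelled trees, and still produces $\pi$-avoiding permutations.

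Regard such a tree as a relational structure on its leaves, with one relation for each isomorphism type of restriction. There are countably many of these structures, and substructures are restrictions. We show that they amalgamate without identifications. By induction it suffices to consider two extensions of a tree $T$ by single leaves $P,P'$.

If $T$ is empty, let $u,u'$ be the edge labels of the two one-leaf trees. Join these trees at a new vertex, below a root edge labelled $\max(u,u')$. If $P,P'$ are attached along different edges of $T$, make both attachments. Suppose they are attached along the same edge, with label $\lambda$. Let them divide it into upper and lower parts labelled $(u,l)$ and $(u',l')$, so that
$$\min(u,l)=\min(u',l')=\lambda.$$
We may assume $u\ge u'$ and $l\le l'$: indeed $u>u'$ forces $l=\lambda$, and if $u=u'$ we can choose the notation. Then one of $u',l$ equals $\lambda$. Attach $P$ above $P'$, and label the three parts $u$, $\max(u',l)$, $l'$. This restricts correctly to both extensions.

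By Fra\"\i ss\'e's theorem \cite[\S7.1]{hod}, there is a countable structure $M$ whose finite substructures are the $\Lambda$-labelled trees, and in which every countable structure with only such finite substructures embeds. The rule makes $M$ a $\pi$-avoiding permutation.

Now let $\Gamma$ be a nonempty countable $\pi$-avoiding permutation. Write it as an increasing union of nonempty finite sets $\Gamma_n$, and choose a tree $T_n$ producing $\Gamma_n$. Fix a nonprincipal ultrafilter on the indices. For each nonempty finite $X\subseteq\Gamma$, the restriction of $T_n$ to $X$ has a fixed shape for almost all $n$, and its labels define elements of the ultrapower of $\Zz$. Countably many labels arise in all. They lie in countably many copies of $\Zz$, which embed in $\Lambda$ preserving order, successor, and residues. (With a finite label set, the labels stay in that set.)

Thus each $X$ carries a $\Lambda$-labelled tree, compatibly with restriction. By locality this tree produces the given permutation on $X$. The resulting structure on $\Gamma$ embeds in $M$, and so the permutation $\Gamma$ does too.
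\end{proof}

\section{The exceptional patterns}\label{exceptional}

\subsection{$2413$ and $312$}

\begin{construction}
Ignore the leaf labels. Order the leaves from left to right by $\prec$, computed after replacing each edge label $\ell$ by $\lfloor\ell/2\rfloor$. Order them from bottom to top by $\prec$, computed with $\lceil\ell/2\rceil$.
\end{construction}

Number the directions southwest, northwest, northeast, southeast as $0,1,2,3$ modulo $4$. With $P$ before $Q$, $a=\mu(P,Q)$, and $b=\mu(Q,P)$, the construction says:
\begin{equation}\label{dir}
\text{$P$ lies in direction $\min(a,b+2)$ from $Q$.}
\end{equation}
Indeed, if $a\le b$ then $P$ decides both orders, and if $a\ge b+2$ then $Q$ does. If $a=b+1$, then $P$ decides one order. In the other the halved labels have opposite parities, so the result is the same as if $P$ decided.

Adding $1$ to all labels turns the permutation clockwise through a right angle. This rotation fixes the pattern $2413$.

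\begin{lemma}\label{sound1}
The permutation of a tree avoids $2413$.
\end{lemma}
\begin{proof}
Suppose a tree with four leaves produces $2413$, and let $P_i$ be the entry $i$. After rotation we may assume that the least nonroot label is $2$. By (\ref{dir}), the leaves below a nonroot edge labelled $2$ all lie in the same direction from any other leaf. In $2413$ no set of two or three entries has this property. So each such edge leads to a single leaf.

By (\ref{dir}) these leaves form an increasing sequence, lying above all the others. As $P_4\searrow P_3$, the only one is $P_4$. Another leaf $P$ is southeast of $P_4$ exactly when it is before $P_4$ and $\mu(P,P_4)=3$. This holds for $P_1$ and $P_3$, and fails for $P_2$.

Let $P$ be whichever of $P_1,P_3$ is before the other, and let $Q$ be the other. The direction from $Q$ to $P$ is even, so $\mu(P,Q)\ne3$. Hence the edge labelled $3$ which witnesses $\mu(P,P_4)=3$ lies above both $P$ and $Q$. It does not lie above $P_2$, since $P_2$ is not southeast of $P_4$. So $\mu(P_1,P_2)=\mu(P_3,P_2)=3$, and by (\ref{dir}) the leaves $P_1,P_3$ lie in the same direction from $P_2$. This is false.
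\end{proof}

\begin{lemma}\label{complete1}
Let $\tau$ be a nonempty finite $2413$-avoiding permutation, and let $Z$ be a decreasing initial segment of its horizontal order, possibly empty. Then $\tau$ is produced by a tree in which the edges at the leaves of $Z$ have label $1$, and all other edges have labels at least $2$.
\end{lemma}
\begin{proof}
We use induction on the size of $S=\tau\setminus Z$. If $|S|\le1$, take any tree with the leaves in order of decreasing height, and give the label $2$ to every edge not at $Z$.

Let $|S|\ge2$. Call a nonempty initial segment $I$ of $S$, in the vertical order, {\it open} if there are no $u,w,v\in S$, in this order from left to right, with $w\in I$, $v\notin I$, and $u$ above $v$. Removing the top point of $S$ leaves an open set. So the smallest open set $K$ is a proper subset of $S$.

For $z\in Z$, the set of points of $S$ below $z$ is empty or open, since otherwise $z,u,w,v$ would form $2413$. So each $z\in Z$ is either above all of $K$ or below all of $S$. Let $Z_0$ consist of the points of the second kind.

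The abscissae of $K$ divide $S\setminus K$ into nonempty groups $G_1,\dots,G_r$, from left to right. As $K$ is open, $G_i$ is below $G_j$ for $i<j$. Distribute $Z\setminus Z_0$ into sets $Z_1,\dots,Z_r$ so that $G_i\cup Z_i$ is below $G_j\cup Z_j$ for $i<j$. By induction there is a tree $T_i$ for $G_i\cup Z_i$, with initial segment $Z_i$.

Choose $g_i\in G_i$. Turning $K\cup\{g_1,\dots,g_r\}$ counterclockwise makes the $g_i$ a decreasing initial segment. Apply induction, and add $1$ to all labels. We get a tree for $K\cup\{g_1,\dots,g_r\}$ with label $2$ at each $g_i$ and labels at least $3$ elsewhere. By (\ref{dir}), the $g_i$ occur in it in the order $g_r,\dots,g_1$. Replace the leaf $g_i$ by the tree $T_i$, with root edge labelled $2$.

Comparisons within $K$, or within one $T_i$, are unchanged. A point of $G_i$ compares with $K$ and with the other $G_j$ as $g_i$ did, which is correct. Let $z\in Z_i$, and let $P$ be a leaf outside $T_i$. If $P$ is after $z$, then $P$ is in $K$ or in some $T_j$ with $j<i$, and (\ref{dir}) correctly puts $z$ northwest of $P$. If $P$ is before $z$, then $P$ is in $Z_j$ or $G_j$ with $j>i$, or in $K$. Accordingly $\mu(P,z)$ is $1$, $2$, or at least $3$. So $P$ is northwest, northeast, or southeast of $z$, again correctly.

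Finally add the points of $Z_0$ in order of decreasing height. Attach each as a new last leaf along the root edge, with label $1$ on its own edge and label $2$ on both parts of the root edge. By (\ref{dir}), the previous points of $Z$ lie northwest of it and the points of $S$ lie northeast of it.
\end{proof}

\begin{proposition}\label{pos1}
There are universal permutations for $2413$ and for $312$.
\end{proposition}
\begin{proof}
For $2413$, combine Lemmas \ref{sound1} and \ref{complete1} with Proposition \ref{limit}.

For $312$, use the same rule with labels in $\{2,3\}$. If $P$ is before $Q$, then $P$ is right of $Q$, and is above $Q$ exactly when $\mu(P,Q)=2$. If $P,Q,R$ are in this order in the tree, then $\mu(P,Q)=2$ implies $\mu(P,R)=2$. So $312$ is avoided.

Conversely, write a finite $312$-avoiding permutation as $A\,m\,B$, with $m$ its lowest point. Then $A$ is below $B$. Take trees for $A$ and $B$ by induction. Join the leaf $m$, with edge label $3$, before the tree for $A$. Then join the tree for $B$, with its root edge labelled $2$, before the result. Empty parts are omitted, and other new edges are labelled $3$. This tree produces the permutation, and Proposition \ref{limit} applies.
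\end{proof}

\subsection{Arc diagrams, and $321$}

A {\it diagram} is a finite set of {\it arcs} $P$, each with an {\it opener} $P^-$ and a later {\it closer} $P^+$, all these endpoints being distinct and linearly ordered. It determines a permutation on its arcs: the openers give the vertical order, and the closers give the horizontal order. An arc $Q$ is {\it nested} in $P$ if $P^-<Q^-<Q^+<P^+$. The diagram is {\it good} if it has no three arcs with
\begin{equation}\label{bad}
P^-<Q^-<R^-<Q^+<P^+<R^+.
\end{equation}
Equivalently, if $Q$ is nested in $P$, then so is every arc which opens inside $Q$. The following is a form of the usual passage between permutations and matchings; compare \cite{be}.

\begin{lemma}\label{diagram}
A finite permutation avoids $4213$ if and only if it is determined by a good diagram.
\end{lemma}
\begin{proof}
If $W,Q,P,R$ form $4213$, then $R^-<W^-<W^+<Q^+$, and (\ref{bad}) follows.

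Conversely, given a permutation, order the openers by height and the closers by abscissa. Put $P^-<Q^+$ exactly when some point is weakly above $P$ and weakly left of $Q$. This condition persists when $P$ is lowered or $Q$ is moved right, so it merges the two orders into one linear order. It also gives $P^-<P^+$. If (\ref{bad}) holds, a witness $W$ to $R^-<Q^+$ differs from $P,Q,R$, and $W,Q,P,R$ form $4213$.
\end{proof}

The next proof uses the known fact that finite $321$-avoiding permutations can be drawn on two parallel lines \cite{wat}. We include the argument.

\begin{proposition}\label{pos2}
There is a universal $321$-avoiding permutation.
\end{proposition}
\begin{proof}
Ignore the edge labels of a tree. Order its leaves vertically by $\lfloor\ell/2\rfloor$ and horizontally by $\lceil\ell/2\rceil$, where $\ell$ is the leaf label, breaking ties by the order of the tree. The leaves with even labels form an increasing sequence, as do those with odd labels. So $321$ is avoided.

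Given a finite $321$-avoiding permutation, form a diagram as in the preceding proof, with endpoints on the real line. The two endpoints of a left-to-right maximum are consecutive, and we identify them. The other arcs close in the order in which they open. By linear interpolation there is an increasing homeomorphism $h$ of $\Rr$, with $h(t)>t$ everywhere, which takes their openers to their closers. Such a map is conjugate to $t\mapsto t+1$ by an increasing homeomorphism.

So the permutation is drawn with points $(y+\delta,y)$, where $\delta\in\{0,1\}$. Perturb the heights to have distinct fractional parts. Take a tree whose leaves are in the order of these fractional parts, with labels $2\lfloor y\rfloor+\delta$. It produces the permutation, and Proposition \ref{limit} applies.
\end{proof}

\subsection{$4213$}

\begin{construction}
Given a tree $T$, round each leaf label down to an even number $\lambda$. Form $\hat T$ by giving each leaf $P$ two children $P^-,P^+$, in this order, along edges labelled $\lambda$ and $\lambda+2$. The order $\prec$ on the leaves of $\hat T$ has $P^-\prec P^+$, so it defines a diagram. The rule assigns to $T$ the permutation of this diagram.
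\end{construction}

\begin{lemma}\label{sound2}
The diagram of a tree is good.
\end{lemma}
\begin{proof}
Restrict to three leaves satisfying (\ref{bad}). We use Lemma \ref{blocks} throughout. No set of one or two of these arcs has consecutive endpoints. So the least nonroot label $n$ of $\hat T$ does not occur on a nonroot edge of $T$. Thus $n$ is even, and the blocks are the openers with label $n$. They come first, in the order of the tree, so $P^-$ is among them. Delete these openers, and let $T_1$ be the restriction to the remaining endpoints. Because of $P^+$, its least nonroot label is $n+1$ or $n+2$. We note:
\begin{equation}\label{both}
\text{If $Q^-$ was deleted, then $\mu(P^+,Q^+)=n+1$.}
\end{equation}
For then $P$ is before $Q$, both values of $\mu$ are $n+1$ or $n+2$, and $\mu(P^+,Q^+)=n+2$ would give $P^+\prec Q^+$.

Suppose the least label is $n+1$. Each block of $T_1$ consists of all remaining endpoints of one or two arcs, and the blocks come last. The last block $B$ contains $R^+$. It is an interval which omits some closer, so it omits $Q^+$, and therefore $R^-$. Hence $R^-$ was deleted. So was $Q^-$, and $P,Q,R$ occur in this order in the tree. It follows that $B=\{R^+\}$. By (\ref{both}), $P^+$ lies in a block. That block is before $B$ in the tree, so it follows $B$ under $\prec$, a contradiction.

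Suppose the least label is $n+2$. By (\ref{both}), $Q^-$ was not deleted, and so neither was $R^-$. Now $P^+$ lies in a block, and the blocks come first, so $Q^+$ lies in a block $B$. The edge at $Q^+$ has label at least $n+4$, so $B$ hangs from an edge of $T$. Then $B$ contains $Q^-$. Being an interval, it contains $R^-$. Hence it contains $R^+$, and then $P^+$. But no block contains all three closers.
\end{proof}

\begin{lemma}\label{complete2}
Let $D$ be a nonempty good diagram, and let $Z$ be a set of arcs whose openers form an initial segment of the endpoints. Then $D$ is the diagram of a tree in which the leaves of $Z$ have label $0$, the other leaves have even labels at least $2$, and all edges have labels at least $1$. If the arcs of $Z$ close in the order in which they open, all edge labels can be taken to be at least $2$.
\end{lemma}
\begin{proof}
We use induction on the number of arcs. The case $Z=\emptyset$ follows from the case in which $Z$ consists of the first arc, by adding $2$ to all labels. So let $Z\ne\emptyset$. In any tree as in the statement, the openers of $Z$ come first, in the order of the tree.

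\smallskip\noindent{\it First case: the arcs of $Z$ close in the order in which they open.}

Let $z$ be the last arc of $Z$, and let $D'$ consist of the arcs closing after $z^+$. Let $A_1,\dots,A_s$ be those arcs of $D'$ which open before $z^+$, in order of opening. Every arc outside $D'\cup Z$ is nested in $z$. By goodness it contains none of the $A_i^-$.

The openers $A_i^-$ cut the stretch between $z^-$ and $z^+$ into $s+1$ intervals. For $0\le i\le s$ let $D_i$ consist of the arcs closing in the $i$th interval, and let $E_i$ be the sequence of their endpoints other than openers of $Z$. Then $D$ reads
$$\text{openers of }Z,\quad E_0,\ A_1^-,\ E_1,\ \dots,\ A_s^-,\ E_s,\ z^+,\quad\text{the rest of }D'.$$
The arcs of $Z$ open in the order $Z\cap D_0,\dots,Z\cap D_s,z$.

By induction take trees $T_i$ for the nonempty $D_i$, with initial sets $Z\cap D_i$ and edge labels at least $2$. Take a tree for $D'$ with initial set $\{A_1,\dots,A_s\}$, and add $2$ to its labels. In it the $A_i$ have label $2$, the other leaves have labels at least $4$, and the edges have labels at least $3$. Graft the leaf $z$, with leaf label $0$ and edge label $2$, after its last leaf. If $D'$ is empty, start with this leaf alone. Then graft each $T_i$ with label $2$ just before $A_{i+1}$, where $A_{s+1}=z$.

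The openers of $Z$ now come first, in the right order. For endpoints in two different items of the list $E_0,A_1^-,\dots,E_s,z^+$, both values of $\mu$ are $2$. So the items are ordered as in the tree, which is as listed. Against any of the remaining endpoints of $D'$, an item has $\mu=2$ while that endpoint has $\mu\ge3$, so the item comes first. All other comparisons are inherited. Thus the diagram is $D$.

\smallskip\noindent{\it Second case: they do not.}

Call an arc of $Z$ {\it prompt} if it closes before all arcs of $Z$ which open later. The set $H$ of prompt arcs contains the last arc of $Z$, and its arcs close in the order in which they open. The other arcs of $Z$ form maximal runs $Z_1,\dots,Z_r$ in order of opening, with $r\ge1$. Let $B_i$ be the prompt arc following $Z_i$.

If $P\in Z_i$, the first to close among the arcs of $Z$ opening after $P$ is prompt, so it is $B_i$. It closes before $P$, since $P$ is not prompt. Thus $B_i$ is nested in each arc of $Z_i$. For $j<i$ it opens inside $B_j$, so by goodness it is nested in each arc of $Z_1\cup\dots\cup Z_i$.

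Let $t_i$ be the first gap after $B_i^+$ at which no arc that opened after $B_i^-$ is still open. Each arc opening between $B_i^-$ and $t_i$ opens inside $B_i$ or inside an earlier arc of this kind. By goodness all these arcs are nested in each arc of $Z_1\cup\dots\cup Z_i$. The prompt arcs opening before $B_i$ have closed by $t_i$. So the arcs open at $t_i$ are exactly those of $Z_1\cup\dots\cup Z_i$, and $t_r<\dots<t_1$.

Let $D_H$ consist of the arcs closing before $t_r$. Let $D_i$ consist of those closing between $t_i$ and $t_{i-1}$, where $t_0$ is the end. These sets meet $Z$ in $H$ and $Z_i$ respectively. After the openers of $Z$, the diagram lists the remaining endpoints of $D_H,D_r,\dots,D_1$, in this order.

By induction take a tree for $(D_H,H)$ with edge labels at least $2$, and trees $T_i$ for $(D_i,Z_i)$. Graft $T_i$ with label $1$ just before $B_i$. The openers of $Z$ come first, in the right order. When they are deleted, the least label is $1$, and the blocks consist of the remaining endpoints of the $T_i$. By Lemma \ref{blocks} these come last, in the order $T_r,\dots,T_1$. Again the diagram is $D$.
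\end{proof}

\begin{proposition}\label{pos3}
There is a universal $4213$-avoiding permutation.
\end{proposition}
\begin{proof}
By Lemmas \ref{diagram}, \ref{sound2}, and \ref{complete2}, the rule produces exactly the nonempty finite $4213$-avoiding permutations. Apply Proposition \ref{limit}.
\end{proof}

\section{The classification}\label{stock}

\subsection{Taking stock}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (1) implies (2).

Suppose $\pi$ is not exceptional. By repeated pruning we reach a critical pattern. By Lemma \ref{list} and Propositions \ref{wild1}, \ref{wild2}, \ref{wild3}, and \ref{wild4}, that pattern is wild. By Proposition \ref{prune} so is $\pi$, and (2) fails by Lemma \ref{pigeon}.

Suppose $\pi$ is exceptional. For length $1$ the empty permutation is universal. For length $2$ take $\Qq$, with the two orders equal or opposite. Otherwise $\pi$ is symmetric to $312$, $2413$, $321$, or $4213$, and Propositions \ref{pos1}, \ref{pos2}, and \ref{pos3} give (1).
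\end{proof}

Braunfeld's question for finite sets of patterns is not settled here. The proof of Proposition \ref{prune} chooses the direction of the new column to suit one pattern, and different patterns may call for different directions.

\subsection{List of cases}

\begin{center}
\begin{tabular}{llll}
Pattern & Universal? & Construction & Proposition\\ \hline
$312$, $2413$ & yes & edge-labelled trees & \ref{pos1}\\
$321$ & yes & leaf-labelled trees & \ref{pos2}\\
$4213$ & yes & trees of arcs & \ref{pos3}\\
$4321$, $53241$ & no & Case IA & \ref{wild1}\\
$4231$ & no & Case IB & \ref{wild1}\\
$4312$ & no & Case IC & \ref{wild1}\\
$42513$ & no & Case ID & \ref{wild2}\\
$4123$ & no & Case IIA & \ref{wild3}\\
$3412$ & no & Case IIB & \ref{wild3}\\
$25314$ & no & Case IIC & \ref{wild4}
\end{tabular}
\end{center}

\end{document}
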